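\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\px}{\partial_x}
\newcommand{\py}{\partial_y}
\newcommand{\pz}{\partial_z}
\newcommand{\pt}{\partial_t}
\newcommand{\T}{\mathbb T}
\newcommand{\I}{\mathbb I}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\ls}{\lesssim}
\newcommand{\nin}{n_{\rm in}}
\newcommand{\uin}{u_{\rm in}}

\begin{document}

\title[Sharp mass threshold for the 3D PKS-NS system in a channel]{The sharp mass threshold for the 3D Patlak-Keller-Segel-Navier-Stokes system near Couette flow in a finite channel}
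\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the 3D Patlak-Keller-Segel-Navier-Stokes system near the Couette flow $(Ay,0,0)$ in a finite channel with non-slip, absorbing walls. For large $A$, we prove that solutions are global, bounded and exponentially decaying if a logistic source is present, or if the initial mass satisfies $M\le16\pi^2$. For every $M>16\pi^2$ there are data which, without the logistic source, blow up for all $A$. The only smallness condition is that the streamwise average of the cross-stream velocity lies below an absolute constant. The rest of the initial velocity is arbitrary and may even grow with $A$. The previous result for this problem required $M<\frac{8\pi}{9}$ and an initial velocity of size $A^{-\frac23-}$. More generally, we show that the density stays bounded as $A\to\infty$ exactly when the solution of a two-dimensional limit system is bounded.
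\end{abstract}

\maketitle

\section{Introduction}

Let $\T=\mathbb R/2\pi\mathbb Z$, $\I=[-1,1]$ and $\Omega=\T\times\I\times\T$. This paper concerns the parabolic-elliptic Patlak-Keller-Segel (PKS) system coupled with the Navier-Stokes (NS) equations in $\Omega$:
\begin{equation}\label{ini}
\left\{\begin{array}{l}
\pt n+v\cdot\nabla n=\Delta n-\nabla\cdot(n\nabla c)-\mu n^2,\\
\Delta c+n-c=0,\\
\pt v+v\cdot\nabla v+\nabla p=\Delta v+ne_1,\qquad\nabla\cdot v=0.
\end{array}\right.
\end{equation}
The unknowns are the cell density $n$, the chemical concentration $c$, the fluid velocity $v$ and the pressure $p$. The constant $\mu\ge0$ is the strength of the logistic source, and $e_1=(1,0,0)$.

Without the fluid and the logistic source, \eqref{ini} is the model of Patlak \cite{P} and Keller-Segel \cite{KS}. In the plane its critical mass is $8\pi$ (see \cite{BDP,Wei}), while in three dimensions arbitrarily small masses can collapse. Li-Zhou \cite{LZ} showed that blow-up also occurs for the 3D PKS-NS system. Tello-Winkler \cite{TeW} proved that a logistic source with $\mu>\frac13$ prevents blow-up for the 3D PKS system, and Tao-Winkler \cite{TW} treated the 2D PKS-NS system for all $\mu>0$.

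A strong flow can also prevent blow-up, as shown by Kiselev-Xu \cite{KX} for mixing flows and by Bedrossian-He \cite{BH} for shear flows. For the coupled system near Couette flow, Zeng-Zhang-Zi \cite{ZZZ} obtained global solutions in 2D. In 3D, Cui-Wang-Wang treated the linearized NS equations in the channel \cite{CWW1}, and the full system in $\T\times\mathbb R\times\T$ with $M<\frac{24}5\pi^2$ \cite{CWW2}. In a periodic box, Cui-Wang-Wang-Wei \cite{CWWW} reached $M<16\pi^2$ and constructed blow-up for $M>16\pi^2$. Walls make the fluid part much harder. For the NS equations in $\Omega$, Chen-Wei-Zhang \cite{CWZ} proved the stability of $(Ay,0,0)$ under perturbations whose $H^2$ norm is below an absolute constant, and Li-Lin-Wang \cite{LLW} extended this to the Boussinesq system.

Setting $u=v-(Ay,0,0)$ turns \eqref{ini} into
\begin{equation}\label{main}
\left\{\begin{array}{l}
\pt n+Ay\px n+u\cdot\nabla n-\Delta n=-\nabla\cdot(n\nabla c)-\mu n^2,\\
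\Delta c+n-c=0,\\
\pt u+Ay\px u+Au_2e_1+u\cdot\nabla u-\Delta u+\nabla p=ne_1,\qquad\nabla\cdot u=0,\\
(n,c,u)|_{y=\pm1}=0,\qquad(n,u)|_{t=0}=(\nin,\uin).
\end{array}\right.
\end{equation}
We always assume that $0\le\nin\in L^\infty$ and that $\uin\in H^2\cap H^1_0$ is divergence free. We write $M=\int_\Omega\nin$, $f_0=\frac1{2\pi}\int_\T f\,dx$ and $f_{\neq}=f-f_0$. The best earlier result for \eqref{main} that we know of is the following.

\begin{Thm}[Cui-Wang-Wang-Wei-Yang, \cite{CWWWY}]\label{old}
Let $\nin\in L^\infty\cap H^1$ and $A^{\epsilon_1}\|\uin\|_{H^2}\le C_0$ with $\epsilon_1>\frac23$. If $\mu>0$, or if $\mu=0$ and $M<\frac{8\pi}9$, then the solution of \eqref{main} is global for all sufficiently large $A$.
\end{Thm}

We enlarge the range of masses to the optimal one and remove the $A$-dependent smallness of the velocity.

\begin{Thm}\label{Thm:main}
There are absolute constants $\varepsilon,a>0$ with the following property. For all $L\ge1$ and $\mu\ge0$ there is $\mathcal B=\mathcal B(L,\mu)$ such that if $A\ge\mathcal B$, $\|\nin\|_{L^\infty}\le L$ and
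\begin{equation}\label{data}
\|(u_{2,\rm in})_0\|_{H^2}+\|(u_{3,\rm in})_0\|_{H^1}\le\varepsilon,\qquad\|\uin\|_{H^2}\le A^{\frac1{60}},
\end{equation}
then the solution of \eqref{main} is global in each of the following cases.
\begin{itemize}
\item Case I: $\mu>0$, and $M$ is arbitrary.
\item Case II: $\mu=0$, and $M\le16\pi^2$.
\end{itemize}
Moreover, with constants $C_1,\lambda>0$ depending only on $L$ and $\mu$,
\begin{equation}\label{decay}
\begin{aligned}
\|n(t)\|_{L^\infty}+A^{-1}\|u(t)\|_{L^2}&\le C_1e^{-\lambda t},\\
\|n_{\neq}(t)\|_{L^2}+\|u_{\neq}(t)\|_{L^2}&\le C_1(1+\|\uin\|_{H^2})e^{-2aA^{2/3}t}.
\end{aligned}
\end{equation}
\end{Thm}

For fixed data, the second condition in \eqref{data} holds automatically when $A$ is large. The mass condition cannot be improved.

\begin{Thm}\label{Thm:sharp}
Let $\mu=0$ and $M>16\pi^2$. There is a smooth $\nin\ge0$ of mass $M$, vanishing near the walls, such that for every $A$ the solution of \eqref{main} with $\uin=0$ blows up in finite time.
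\end{Thm}

Both cases of Theorem \ref{Thm:main} come from a criterion that makes no reference to the mass. On $D=\I\times\T$, consider the limit system for $\bar n$, $\bar c$ and $\bar U=(\bar U_2,\bar U_3)$:
\begin{equation}\label{limit}
\left\{\begin{array}{l}
\pt\bar n+\bar U\cdot\nabla\bar n=\Delta\bar n-\nabla\cdot(\bar n\nabla\bar c)-\mu\bar n^2,\qquad\Delta\bar c+\bar n-\bar c=0,\\
\pt\bar U+\bar U\cdot\nabla\bar U+\nabla\bar p=\Delta\bar U,\qquad\nabla\cdot\bar U=0,\\
(\bar n,\bar c,\bar U)|_{y=\pm1}=0,\qquad(\bar n,\bar U)|_{t=0}=(\nin,u_{2,\rm in},u_{3,\rm in})_0.
\end{array}\right.
\end{equation}

\begin{Thm}\label{Thm:limit}
Let $\mu\ge0$ and assume \eqref{data}.
\begin{itemize}
\item[(i)] Suppose that $\bar n$ is global and that $\nin,\bar n\le L$, where $L\ge1$. Then for $A\ge\mathcal B'(L,\mu)$ the solution of \eqref{main} is global and satisfies \eqref{decay}. Moreover, $\sup_{t\ge0}\|n_0(t)-\bar n(t)\|_{L^2}\to0$ as $A\to\infty$.
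\item[(ii)] If the data are fixed and $\bar n$ is unbounded on its lifespan, then the supremum of $n$ over its lifespan tends to infinity as $A\to\infty$.
\end{itemize}
\end{Thm}

\begin{Rem}
Theorem \ref{Thm:main} contains Theorem \ref{old}. The first condition in \eqref{data} has the same form as in the boundary-free result \cite{CWWW}. There $\nin\in H^2$, the endpoint $M=16\pi^2$ is excluded, and $\varepsilon$ depends on $\nin$ and on $16\pi^2-M$. Here $\varepsilon$ is absolute, and the absorbing walls let us include the endpoint. For $n\equiv0$, condition \eqref{data} is also weaker than the hypothesis of \cite{CWZ}, where all of $\uin$ is small.
\end{Rem}

\begin{Rem}
We do not remove the first condition in \eqref{data}, nor do we claim that it is necessary. Through the lift-up effect, a zero mode $u_{2,0}$ of size one changes the shear by an amount comparable to $Ay$. Already for $n\equiv0$, removing the condition would mean proving global regularity for the 3D NS equations above the transition threshold.
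\end{Rem}

\begin{Rem}\label{local}
We use the standard local theory. There is a unique maximal solution on some $[0,T_*)$, with $n\ge0$, and it is smooth up to the walls for $t>0$. For $T<T_*$, the density is bounded and lies in $C([0,T];L^2)\cap L^2H^1_0$, and $u\in C([0,T];H^2)\cap L^2H^3$ with $\pt u\in C([0,T];L^2)\cap L^2H^1$. If $T_*<\infty$, then $\|n\|_{L^\infty}+\|u\|_{H^1}$ is unbounded. Since $\frac d{dt}\|n\|_{L^q}\le\|n\|_{L^\infty}\|n\|_{L^q}$ for all $q\geq2$, the bound $\nin\le L$ gives $n\le2L$ for $t\le\frac1{2L}$. The same applies to \eqref{limit}, where $\bar U$ is global.
\end{Rem}

\noindent\textbf{Notations}:
\begin{itemize}
\item $\|\cdot\|$ is the spatial $L^2$ norm. The constant $C$, and the constant implicit in $\ls$, are absolute and do not depend on $\varepsilon$.
\item $\nabla_h=(\px,\pz)$, $\Lambda=(-\px^2-\pz^2)^{1/2}$, and $w_h=(w_1,w_3)$ for a vector field $w$. If $f=f_{\neq}$, then $\|f\|\le\|\px f\|\le\|\Lambda f\|$.
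\item $\mathbb P$ is the Leray projection and $\cS=-\mathbb P\Delta$ is the Stokes operator, on $\Omega$ or on $D$. On its domain, $\|\cS f\|\simeq\|f\|_{H^2}$. We set $\cL=\pt+Ay\px-\Delta$.
\item We do not rescale time. Put $\gamma=A^{2/3}$ and $\sigma(t)=\min\{t+\gamma^{-1},1\}$. With $a\in(0,\frac18]$ fixed in Appendix \ref{app:ts}, let
\[
\|f\|_{L^q_jX}=\|e^{ja\gamma t}f\|_{L^q(0,T;X)},\qquad
\|f\|_{\cE_j}=\|f\|_{L^\infty_jL^2}+\|\nabla f\|_{L^2_jL^2}+A^{\frac13}\|f\|_{L^2_jL^2}.
\]
The index $j$ is omitted when it is zero.
\item For $U=U(y,z)$, let $[U]=\|U\|_{H^1}+\|\pz U\|_{H^1}$. Then $\|U\|_{L^\infty}\ls[U]$.
\end{itemize}

Section \ref{S2} reduces Theorems \ref{Thm:main} and \ref{Thm:limit} to four propositions. Sections \ref{S3} and \ref{S4} treat the zero and the non-zero modes, and Section \ref{S5} treats the density. Section \ref{S6} studies the limit system and proves Theorem \ref{Thm:sharp}. The appendix contains some product inequalities and the linear estimates that we quote from \cite{CWZ}.

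\section{Key ideas and proof of the main results}\label{S2}

\subsection{The cell density}
In \cite{CWWWY} the number $\frac{8\pi}9$ comes from a Gagliardo-Nirenberg constant in the $L^2$ estimate of $n_0$. We instead compare $n_0$ with $\bar n$. The comparison is only needed on a bounded time interval, because a bounded density loses a fixed fraction of its mass through the walls in each unit of time. The same loss makes a critical mass subcritical at once. For subcritical mass we bound $\bar n$ by a level-set form of the rearrangement method of D\'iaz-Nagai \cite{DN}. Wang-Wei-Zhang \cite{WWZ} observed, in $\mathbb R^2$, that this method is unaffected by an incompressible drift.

\subsection{Decomposition of the velocity}
Write
\[
w=u_{\neq},\qquad\rho=n_{\neq},\qquad U=(0,u_{2,0},u_{3,0}),\qquad R=(w\cdot\nabla w)_0,\qquad R'=(R_2,R_3).
\]
We also regard $U$ as a vector field on $D$. The zero modes satisfy
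\begin{equation}\label{zero}
\pt U+\cS U=-\mathbb P(U\cdot\nabla U+R'),\qquad
(\pt-\Delta+U\cdot\nabla)u_{1,0}=-AU_2+n_0-R_1.
\end{equation}
Under \eqref{data}, $u_{1,0}$ can reach size $\varepsilon A$, so it must be put into the background shear. As suggested in \cite{CWWWY}, we do this with the frozen-coefficient method of \cite{CWZ}. That method needs a profile close to $y$ in $H^4$, and the forcing $R'$ is rough. We therefore split $U=U^\sharp+U^\flat$, where the rough part solves a strongly damped Stokes system:
\begin{equation}\label{flat}
(\pt+\cS+\gamma)U^\flat=-\mathbb PR',\qquad U^\flat(0)=0.
\end{equation}
Only $U^\sharp$ is allowed to transport the profile. Define $\beta$, $V$ and $b$ by
\begin{equation}\label{beta}
(\pt-\Delta)\beta=-U_2-U^\sharp\cdot\nabla\beta,\quad\beta|_{t=0}=\beta|_{y=\pm1}=0,\qquad V=y+\beta,\quad b=u_{1,0}-A\beta.
\end{equation}
For $\phi=\phi(y,z)$, let $B[\phi]w=\phi\,\px w+(w\cdot\nabla\phi)e_1$. The non-zero modes satisfy
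\begin{align}
(\pt-\Delta+AB[V])w+\nabla p_{\neq}&=\rho e_1-B[b]w-U\cdot\nabla w-w\cdot\nabla U-(w\cdot\nabla w)_{\neq},\label{eqw}\\
(\pt-\Delta+AV\px)\rho&=-\nabla\cdot\big((be_1+U)\rho+(nw)_{\neq}+(n\nabla c)_{\neq}\big)-\mu(n^2)_{\neq}.\label{eqrho}
\end{align}

\subsection{The energy functional}
We use two norms for $w$. The first is adapted to the Couette flow. With $\cG=(\px w,\nabla w_2,\nabla_hw_3)$, set
\begin{gather*}
N_1=\|\px\Lambda w\|,\qquad N_2=\|\Lambda\cG\|,\qquad N_3=\|\Lambda\nabla\cG\|,\\
N_4=\||\px|^{\frac12}\Lambda^{\frac12}\nabla w_2\|,\qquad N_5=\|\px\nabla w\|,\qquad N_6=\|\px\nabla^2w\|.
\end{gather*}
Then $N_1,N_4\le N_2$ and $N_5\le N_3$. Define
\[
\|w\|_{Y_j}=A^{\frac13}\|N_1\|_{L^2_j}+\|N_2\|_{L^\infty_j}+\|N_3\|_{L^2_j}+A^{\frac12}\|N_4\|_{L^2_j}+A^{-\frac13}\big(\|N_5\|_{L^\infty_j}+\|N_6\|_{L^2_j}\big).
\]
The second is adapted to $V(t)$. It is built on the good unknown and the good derivative of Wei-Zhang \cite{WZ}:
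\[
\kappa=\frac{\pz V}{\py V},\qquad W=w_2+\kappa w_3,\qquad\partial_\tau=\pz-\kappa\py.
\]
With $\kappa=\kappa(t)$, put
\begin{gather*}
\cD_tF=\big(\px F_1,\ \nabla(F_2+\kappa F_3),\ \px F_3,\ \partial_\tau F_3,\ A^{-\frac12}\nabla F_3\big),\\
\|F\|_{Z_t}=\|\cD_tF\|,\qquad\|w\|_{X_t}=A^{\frac13}\|\cD_t\px w\|+\|\nabla\cD_t\px w\|.
\end{gather*}
These are norms on fields with zero $x$-average. Note that $\kappa(0)=0$. In $L^2_jZ_t$ and $L^2_jX_t$ the spatial norm moves with the time variable. Our energies are
\[
E_1=\|w\|_{Y_2}+\|w\|_{L^2_3X_t},\qquad E_2=\|\rho\|_{\cE_3}.
\]
As in \cite{WZ,CWZ}, the gaps between the exponential weights absorb powers of $\gamma t$. The quadratic term will gain a factor $A^{-1/24}$, and this is why $w$ may be large.

\subsection{Closing the energy and proving the main results}\

\textbf{Step 1: the bootstrap assumptions.} Assume \eqref{data}. Let $K\ge1$ and $T<T_*$, and consider
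\begin{gather}
n\le K\quad\text{on }[0,T]\times\Omega,\label{H1}\\
\|w\|_{Y_2}\le A^{\frac1{50}}.\label{H2}
\end{gather}
In the next three propositions, $\varepsilon$ is a small absolute constant and $A$ is large depending only on $K$ and $\mu$. The constants $C_K>0$ and $\lambda_K\in(0,1]$ depend only on $K$ and $\mu$.

\begin{Prop}\label{P1}
Under \eqref{H1} and \eqref{H2},
\begin{gather}
\|R\|_{L^2_2L^2}+\|U-\bar U\|_{L^2L^2}\ls A^{-\frac1{600}},\label{z1}\\
\sup_{[0,T]}\big([U]+[U^\sharp]+\sigma^{\frac12}\|U^\sharp\|_{H^2}\big)+\big\|[U^\flat]\big\|_{L^\infty_2}+\|U^\flat\|_{L^2_2H^2}\ls\varepsilon,\label{z2}\\
\|\beta\|_{L^\infty H^4}+\|\pt\beta\|_{L^\infty H^2}\ls\varepsilon,\qquad\|b\|_{L^\infty H^1}\ls A^{\frac1{60}}+K.\label{z3}
\end{gather}
\end{Prop}

\begin{Prop}\label{P2}
Under \eqref{H1} and \eqref{H2},
\[
E_1\le C(\|\uin\|_{H^2}+\|\nin\|),\qquad E_2\le C\|\nin\|+1.
\]
\end{Prop}

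\begin{Prop}\label{P3}
Under \eqref{H1} and \eqref{H2}, the following hold on $[0,T]$.
\begin{itemize}
\item[(i)] $\|n(t)\|\le C_Ke^{-\lambda_Kt}$.
\item[(ii)] If $\bar n$ exists and $\bar n\le K$ on $[0,T]$, then $\|n_0(t)-\bar n(t)\|\le C_Ke^{C_Kt}A^{-1/600}$.
\end{itemize}
The next statement holds for any divergence-free drift, without \eqref{data}, \eqref{H1} or \eqref{H2}.
\begin{itemize}
\item[(iii)] For every $L\ge1$ there is $\Gamma(L)\ge L$ such that if $0\le\lambda\le1$, $\nin\le L$ and $\|n(t)\|\le Le^{-\lambda t}$ on $[0,T]$, then $\|n(t)\|_{L^\infty}\le\Gamma(L)e^{-\lambda t}$ on $[0,T]$.
\end{itemize}
\end{Prop}

\begin{Prop}\label{P4}
In both cases of Theorem \ref{Thm:main}, $\bar n$ is global and is bounded by a constant depending only on $L$ and $\mu$.
\end{Prop}

\textbf{Step 2: a bounded density controls the velocity.} The norm $\|w\|_{Y_2}$ is continuous in $T$ and is $O(A^{1/60})$ at $T=0$. Proposition \ref{P2} improves \eqref{H2} to $C(A^{1/60}+K)$. Hence, for large $A$, \eqref{H1} implies \eqref{H2}. The propositions then give $\|u\|_{L^\infty H^1}\ls A$. In particular, $T_*=\infty$ if $n\le K$ on $[0,T_*)$.

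\textbf{Step 3: proof of Theorems \ref{Thm:limit} and \ref{Thm:main}.} Suppose $\nin,\bar n\le L$. By Proposition \ref{P2}, there is $L_1=CL\ge L$, independent of $K$, such that $\|n(t)\|\le L_1$ whenever $\|n_0(t)-\bar n(t)\|\le1$. Take $K=2\Gamma(L_1)$. By Remark \ref{local}, \eqref{H1} holds for small $T$.

Choose $T_K$ with $C_Ke^{-\lambda_KT_K}\le1$, and then take $A$ so large that the bound in Proposition \ref{P3}(ii) is at most $1$ for $t\le T_K$. Whenever \eqref{H1} holds, parts (i) and (ii) of that proposition give $\|n\|\le L_1$ on $[0,T]$. Part (iii) with $\lambda=0$ then gives $n\le K/2$. By continuity and Step 2, the solution is global and \eqref{H1} holds for all $T$.

Parts (i) and (iii) now give the decay of $\|n\|_{L^\infty}$, and Proposition \ref{P2} gives the second line of \eqref{decay}. By \eqref{zero} and the Poincar\'e inequality,
\[
\tfrac d{dt}\|U\|+2\|U\|\le\|R\|,\qquad\tfrac d{dt}\|u_{1,0}\|+2\|u_{1,0}\|\le A\|U\|+\|n_0\|+\|R\|.
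\]
Together with \eqref{z1}, this completes \eqref{decay}. By Lemma \ref{L:mass} and \eqref{Ubar} below, $\bar n$ also decays exponentially in $L^2$. So the convergence given by Proposition \ref{P3}(ii) is uniform in time. This proves Theorem \ref{Thm:limit}(i), and Theorem \ref{Thm:main} follows from Proposition \ref{P4}.

For Theorem \ref{Thm:limit}(ii), suppose that $n\le K_0$ on its lifespan along a sequence $A\to\infty$. By Step 2 these solutions are eventually global. On any compact subinterval of the lifespan of $\bar n$, Proposition \ref{P3}(ii) with a suitable $K\ge K_0$ gives $n_0\to\bar n$ in $L^2$. Thus $\bar n\le K_0$, a contradiction. \qed

\section{Energy estimates for zero modes: Proof of Proposition \ref{P1}}\label{S3}

\subsection{Interaction of the non-zero modes}

\begin{Lem}\label{L:NL}
Let $w=w_{\neq}$ be divergence free and vanish on the walls. Then $\|w_2\|_{L^\infty}\ls N_2$, and
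\[
\|w\cdot\nabla w\|_{L^2_4L^2}+\|\cD_0(w\cdot\nabla w)\|_{L^2_4L^2}\ls A^{-\frac1{24}}\|w\|_{Y_2}^2.
\]
\end{Lem}

\begin{proof}
Let $\partial w_i$ be an entry of $\cG$. We expand
\[
\partial(w\cdot\nabla w_i)=w_h\cdot\nabla_h\partial w_i+w_2\py\partial w_i+\partial w_h\cdot\nabla_hw_i+\partial w_2\,\py w_i.
\]
The possible cases are $\partial=\px$; $\partial=\pz$ with $i\in\{2,3\}$; and $\partial=\py$ with $i=2$. Using $\py w_2=-\nabla_h\cdot w_h$ in the last one, we get in each case
\begin{equation}\label{four}
|\partial(w\cdot\nabla w_i)|\ls|w||\nabla_h\cG|+|\nabla_hw||\cG|+|w_2||\py\cG|+|\nabla_hw_2||\nabla w|.
\end{equation}
By \eqref{A1}, the first two terms have $L^2$ norm $\ls N_1^{1/2}N_3^{1/2}N_2$. By \eqref{A2} and interpolation in $\Lambda$,
\begin{gather*}
\|w_2\|_{L^\infty}+\|\nabla_hw_2\|_{L^\infty_yL^{8/3}_{x,z}}\ls\|\Lambda^{\frac34}\nabla w_2\|\le N_4^{\frac12}N_2^{\frac12}\le N_4^{\frac14}N_2^{\frac34},\\
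\|\nabla w\|_{L^2_yL^8_{x,z}}\ls\|\Lambda^{\frac34}\nabla w\|\le N_5^{\frac14}N_3^{\frac34}.
\end{gather*}
Since $\py^2w_2=-\py\nabla_h\cdot w_h$, we also have
\[
\|\py\cG\|\ls\|\px\nabla w\|+\|\Lambda\nabla(w_2,w_3)\|\ls N_5^{\frac12}N_3^{\frac12}\le N_5^{\frac14}N_3^{\frac34}.
\]
Thus the right side of \eqref{four} is bounded in $L^2$ by a constant times
\[
N_1^{\frac12}N_3^{\frac12}N_2+\big(N_4^{\frac14}N_3^{\frac34}\big)\big(N_2^{\frac34}N_5^{\frac14}\big).
\]
The same bound holds for $\|w\cdot\nabla w\|\le\|w\|_{L^\infty}\|\nabla_hw\|+\|w_2\|_{L^\infty}\|\nabla w\|$. By H\"older's inequality in time, its $L^2_4$ norm is at most $(A^{-\frac16}+A^{-\frac18+\frac1{12}})\|w\|_{Y_2}^2$.

One entry of $\cD_0(w\cdot\nabla w)$ remains, namely $A^{-1/2}\py(w\cdot\nabla w_3)$. Since $\cG$ vanishes on the walls, \eqref{A2} gives $\|\cG\|_{L^\infty}\ls N_3$. Using also \eqref{A1},
\[
\|\py(w\cdot\nabla w_3)\|\ls\|w_2\py^2w_3\|+\big\||w||\py\cG|\big\|+\big\||\nabla w||\cG|\big\|\ls N_2N_6+N_5N_3.
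\]
This entry therefore contributes $CA^{-\frac12+\frac13}\|w\|_{Y_2}^2$.
\end{proof}

By Lemma \ref{L:NL} and \eqref{H2}, for large $A$,
\begin{equation}\label{R}
\|R\|_{L^2_2L^2}+\|\pz R'\|_{L^2_2L^2}\le CA^{-\frac1{600}}\le\varepsilon.
\end{equation}

\subsection{Estimates for $U$, $U^\flat$ and $U^\sharp$}
Since $\py U_2=-\pz U_3$, we have $[U]\simeq\|U_2\|_{H^2}+\|U_3\|_{H^1}$, so $[U(0)]\ls\varepsilon$. Let $\mathbf U=(U,\pz U)$. Take the squared $L^2$ norm of the first equation in \eqref{zero} and of its $z$-derivative. This gives
\[
\tfrac d{dt}\|\nabla\mathbf U\|^2+\|\pt\mathbf U\|^2+\|\cS\mathbf U\|^2\ls[U]^2\|\mathbf U\|_{H^2}^2+\|(R',\pz R')\|^2.
\]
By \eqref{R} and continuity, for small $\varepsilon$,
\begin{equation}\label{U}
\sup_{[0,T]}[U]+\|\mathbf U\|_{L^2H^2}+\|\pt\mathbf U\|_{L^2L^2}\ls\varepsilon,\quad\text{and so}\quad\|U_2\|_{L^\infty H^2}+\|\pt U_2\|_{L^2H^1}\ls\varepsilon.
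\end{equation}
The same argument with $R'=0$ gives
\begin{equation}\label{Ubar}
\sup_{t\ge0}\,[\bar U]\ls\varepsilon.
\end{equation}
The energy estimate for the difference is then $\frac d{dt}\|U-\bar U\|^2+\|\nabla(U-\bar U)\|^2\ls\|R\|^2$. This proves \eqref{z1}.

The field $e^{2a\gamma t}U^\flat$ solves a Stokes system with damping $(1-2a)\gamma\ge\gamma/2$. Squaring that equation and its $z$-derivative, we obtain
\begin{equation}\label{Uflat}
\big\|[U^\flat]\big\|_{L^\infty_2}+\|U^\flat\|_{L^2_2H^2}+\|\pt U^\flat\|_{L^2_2L^2}+\gamma^{\frac12}\big(\|U^\flat\|_{L^\infty_2L^2}+\|U^\flat\|_{L^2_2H^1}\big)\ls\varepsilon.
\end{equation}
Put $\xi=\pt U^\sharp$. By subtraction, $\sup[U^\sharp]+\|U^\sharp\|_{L^2H^2}+\|\xi\|_{L^2L^2}\ls\varepsilon$. Moreover,
\begin{equation}\label{sharp}
\xi+\cS U^\sharp=\gamma U^\flat-\mathbb P\nabla\cdot(U\otimes U).
\end{equation}
Differentiate \eqref{sharp} in time and test with $\sigma\xi$:
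\[
\tfrac d{dt}(\sigma\|\xi\|^2)+\sigma\|\nabla\xi\|^2\le\|\xi\|^2+2\sigma\gamma\|\pt U^\flat\|\|\xi\|+C\|U\|_{L^\infty}^2\|\pt U\|^2.
\]
Here $\sigma\gamma\le1+\gamma t\ls e^{2a\gamma t}$, and $\sigma(0)^{1/2}\|\xi(0)\|\le CA^{-\frac13+\frac1{60}}\le\varepsilon$. Therefore
\begin{equation}\label{xi}
\|\sigma^{\frac12}\xi\|_{L^\infty L^2}+\|\sigma^{\frac12}\xi\|_{L^2H^1}\ls\varepsilon.
\end{equation}
Inserting \eqref{U}, \eqref{Uflat} and \eqref{xi} into \eqref{sharp} gives $\sigma^{1/2}\|U^\sharp\|_{H^2}\ls\varepsilon$. This proves \eqref{z2}.

\subsection{Estimates for $\beta$ and $b$}
Let $\Theta(\beta)=\|\beta\|_{L^\infty H^4}+\|\pt\beta\|_{L^\infty H^2}$. If $\tilde\beta(0)=0$, then $\|\tilde\beta\|_{H^2}\le\sigma\Theta(\tilde\beta)$, and by interpolation $\|\tilde\beta\|_{H^3}\ls\sigma^{1/2}\Theta(\tilde\beta)$. Consider $f=-U_2-U^\sharp\cdot\nabla\tilde\beta$, which vanishes on the walls. By \eqref{z2}, \eqref{U} and \eqref{xi},
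\begin{align*}
\|f\|_{L^\infty H^2}&\ls\varepsilon+\sup_{[0,T]}\|U^\sharp\|_{H^2}\|\tilde\beta\|_{H^3}\ls\varepsilon(1+\Theta(\tilde\beta)),\\
\|\pt f\|_{L^2H^1}&\ls\varepsilon+\big\|\|\xi\|_{H^1}\|\tilde\beta\|_{H^3}\big\|_{L^2}+\|U^\sharp\|_{L^2H^2}\|\pt\tilde\beta\|_{L^\infty H^2}\ls\varepsilon(1+\Theta(\tilde\beta)).
\end{align*}
Let $\beta$ solve $(\pt-\Delta)\beta=f$ with zero initial and boundary values. Then $\pt\beta$ solves the Dirichlet heat equation with initial value $f(0)\in H^2\cap H^1_0$ and forcing $\pt f\in L^2H^1_0$. Hence
\[
\|\pt\beta\|_{L^\infty H^2}\ls\|f(0)\|_{H^2}+\|\pt f\|_{L^2H^1},\qquad\|\beta\|_{H^4}\ls\|\pt\beta-f\|_{H^2}.
\]
So the affine map $\tilde\beta\mapsto\beta$ satisfies $\Theta(\beta)\ls\varepsilon(1+\Theta(\tilde\beta))$, and it is a contraction for small $\varepsilon$. Its fixed point is the solution of \eqref{beta}, which therefore has $\Theta(\beta)\ls\varepsilon$. By parabolic regularity, $\beta(t)$ is smooth for each $t$.

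The remainder $b$ vanishes on the walls and solves
\[
(\pt-\Delta+U\cdot\nabla)b=n_0-R_1-AU^\flat\cdot\nabla\beta,\qquad b(0)=(u_{1,\rm in})_0.
\]
Test with $-\Delta b$, and use $\|U\|_{L^\infty}\ls\varepsilon$ and $\|\beta\|_{H^2}\le t$:
\[
\tfrac d{dt}\|\nabla b\|^2+\|\nabla b\|^2\ls K^2+\|R\|^2+A^2t^2\|U^\flat\|_{H^1}^2.
\]
By \eqref{Uflat}, $A\|tU^\flat\|_{L^2H^1}\ls A\gamma^{-3/2}=1$. This gives \eqref{z3} and completes the proof of Proposition \ref{P1}. \qed

\section{Estimates for non-zero modes: Proof of Proposition \ref{P2}}\label{S4}

By Proposition \ref{P1}, $\Theta(\beta)\le\delta:=C\varepsilon$, and we may take $\delta$ as small as we wish. Then $\|\kappa\|_{H^3}\ls\delta$. Interpolating $H^{5/2}(D)$ between $H^2$ and $H^4$, we also get
\begin{equation}\label{kappa}
\|V(t)-V(s)\|_{H^2}\le\delta|t-s|,\qquad\|\kappa(t)-\kappa(s)\|_{L^\infty}\ls\min\{|t-s|,1\}^{\frac34}.
\end{equation}
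Throughout this section, $w$ and $F$ have zero $x$-average.

\subsection{Interaction of the zero and non-zero modes}

\begin{Lem}\label{L:prod}
Let $s,t\in[0,T]$ and $\phi=\phi(y,z)$, and let $U=(0,U_2,U_3)(y,z)$ be any divergence-free field. Then
\begin{gather}
\|F\|_{Z_t}\ls(1+\gamma|t-s|)\|F\|_{Z_s},\qquad\|w\|_{X_t}\ls(1+\gamma|t-s|)\|w\|_{X_s},\label{compare}\\
\|B[\phi]w\|_{Z_t}\ls\min\big\{A^{-\frac13}\|\phi\|_{H^2},\,A^{-\frac16}\|\phi\|_{H^1}\big\}\|w\|_{X_t},\label{streak}\\
\|U\cdot\nabla w+w\cdot\nabla U\|_{Z_t}\ls\big([U]+\|\kappa(t)\|_{L^\infty}\|U\|_{H^2}\big)\|w\|_{X_t}+A^{-\frac12}\|w_2\py^2U_3\|.\label{roll}
\end{gather}
In addition, $\|w_2\py^2U_3\|\ls\|U\|_{H^2}\|w\|_{X_t}$.
\end{Lem}

\begin{proof}
\textbf{Estimate of \eqref{compare}.} Let $d=\kappa(t)-\kappa(s)$. The non-zero entries of $(\cD_t-\cD_s)F$ are $\nabla(dF_3)$ and $-d\py F_3$. Hence, for $i=0,1$,
\[
\|\nabla^i(\cD_t-\cD_s)F\|\ls\|d\|_{L^\infty}\|\nabla^{i+1}F_3\|+\|F_3\|_{H^i}\ls(1+A^{\frac12}\|d\|_{L^\infty})\|\nabla^i\cD_sF\|.
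\]
By \eqref{kappa}, $A^{1/2}\|d\|_{L^\infty}\ls(\gamma|t-s|)^{3/4}$, and \eqref{compare} follows.

For the rest of the proof, write $\cD=\cD_t$ and $\cT f=(f,\partial_\tau f)$, and normalize $\|w\|_{X_t}=1$.

\textbf{Estimate of \eqref{streak}.} With $f=\px(W,w_3)$, we have
\[
|\cD B[\phi]w|\ls|\phi||\cD\px w|+|\nabla\phi||f|.
\]
Both $\cD\px w$ and $\cT f$ are $O(A^{-1/3})$ in $L^2$ and $O(1)$ in $H^1$. The first bound follows from $H^2(D)\subset L^\infty$ and \eqref{B1}. The second follows from \eqref{B3} and \eqref{B2}.

\textbf{Estimate of \eqref{roll}.} From $\|\cD w\|_{H^1}\ls1$ and $w_2=W-\kappa w_3$, we get
\[
\|W\|_{H^2}+A^{-\frac12}\|w_3\|_{H^2}+\|\cT w_i\|_{H^1}+\|\cT\nabla w_i\|\ls1,\qquad i=2,3.
\]
So \eqref{B1}--\eqref{B3} give, for $g=g(y,z)$ and $i=2,3$,
\begin{equation}\label{tools}
\|gw_i\|\ls\|g\|,\qquad\|g\nabla w_i\|+\|gw_i\|_{H^1}\ls\|g\|_{H^1},\qquad\|f\nabla U\|\ls[U]\|f\|_{H^1}.
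\end{equation}
The first inequality proves the last assertion of the lemma.

For the transport term, $\|U\cdot\nabla\cD w\|\ls\|U\|_{L^\infty}\ls[U]$. The non-zero entries of the commutator $\cD(U\cdot\nabla w)-U\cdot\nabla\cD w$ are
\[
(\nabla U)\cdot\nabla W-\nabla\big((U\cdot\nabla\kappa)w_3\big),\quad(\pz U-\kappa\py U)\cdot\nabla w_3+(U\cdot\nabla\kappa)\py w_3,\quad A^{-\frac12}(\nabla U)\cdot\nabla w_3.
\]
By \eqref{tools}, their norms are $\ls[U]+\|\kappa\|_{L^\infty}\|U\|_{H^2}$.

Next, all first derivatives of $U$ except $\py U_3$ have $H^1$ norm $\ls[U]$. Set $F=w_2\py U_3\,e_3$. Then \eqref{tools} gives $\|w\cdot\nabla U-F\|_{Z_t}\ls\|w\cdot\nabla U-F\|_{H^1}\ls[U]$. Finally,
\begin{align*}
|\cD F|\ls{}&\big(|W|+|\nabla W|+|w_3|+|\kappa||\nabla w_3|\big)|\py U_3|\\
&+|w_2\,\py\pz U_3|+(|\kappa|+A^{-\frac12})|w_2\py^2U_3|,
\end{align*}
and \eqref{tools} bounds this by the right side of \eqref{roll}.
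\end{proof}

\subsection{The linearized equations}
For a profile $\mathcal V$, consider
\begin{equation}\label{lin}
(\pt-\Delta+AB[\mathcal V])w+\nabla p=F,\qquad\nabla\cdot w=0,\qquad w|_{y=\pm1}=0.
\end{equation}
The $x$-frequencies decouple, and on each of them $B[\mathcal V]$ is bounded on $L^2$. So \eqref{lin} has a unique solution with given initial value. We treat in turn the Couette profile, a frozen profile and the moving profile.

\begin{Lem}\label{L:couette}
If $\mathcal V=y$ and $0\le j\le4$, then
\[
\|w\|_{L^2_jX_0}\ls\|w\|_{Y_j}\ls\|w(0)\|_{H^2}+\|F\|_{L^2_jZ_0}.
\]
The first inequality holds for every $w=w_{\neq}$.
\end{Lem}

\begin{proof}
The first inequality follows from $\|w\|_{X_0}\ls A^{1/3}(N_1+N_4)+N_3+A^{-1/2}N_6$. For the second, normalize its right side to $1$. With $\omega=\pz w_1-\px w_3$,
\[
\cL\Delta w_2=\nabla\cdot(\px F_2,-\nabla_h\cdot F_h,\pz F_2),\qquad\cL\px\omega=\nabla\cdot(-\px F_3,0,\px F_1)-A\px\pz w_2.
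\]
Apply Proposition \ref{CWZ1}(ii) to the first equation. In particular, $A^{1/2}\|N_4\|_{L^2_j}\ls1$. Proposition \ref{CWZ1}(i) then gives $\|\px\omega\|_{\cE_j}\ls1$.

Let $\zeta=\Lambda^{-1}\px\omega$, which vanishes on the walls. Testing its equation with $-\Delta\zeta$ gives
\[
\tfrac d{dt}\|\nabla\zeta\|^2+\|\Delta\zeta\|^2\ls A(\|\px\omega\|+N_4)\|\nabla\zeta\|+\|F\|_{Z_0}^2.
\]
Multiply by $e^{2ja\gamma t}$, integrate, and use $\|\nabla\zeta\|\le\|\nabla\px\omega\|$. We obtain
\[
\|\nabla\zeta\|_{L^\infty_jL^2}+\|\Delta\zeta\|_{L^2_jL^2}\ls A^{\frac13}.
\]
Finally, $\Lambda^2w_1=\px\py w_2-\pz\omega$ and $\Lambda^2w_3=\pz\py w_2+\px\omega$. These identities give
\begin{gather*}
N_1\ls N_4+\|\px\omega\|,\qquad N_2\ls\|\Lambda\nabla w_2\|+\|\px\omega\|,\qquad N_3\ls\|\Lambda\Delta w_2\|+\|\nabla\px\omega\|,\\
N_5\ls\|\Delta w_2\|+\|\nabla\zeta\|,\qquad N_6\ls\|\nabla\Delta w_2\|+\|\Delta\zeta\|.
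\end{gather*}
All terms on the right have been estimated with the required powers of $A$.
\end{proof}

\begin{Lem}\label{L:frozen}
Fix $s\in[0,T]$. If $\mathcal V=V(s)$ and $w(0)=0$, then $\|w\|_{L^2_4X_s}\ls\|F\|_{L^2_4Z_s}$.
\end{Lem}

\begin{proof}
It suffices to work at one $x$-frequency $k\ne0$, with constants independent of $k$.

\textbf{Step I: the resolvent estimate.} Let $w,F$ be smooth, with $\nabla\cdot w=0$, $w|_{y=\pm1}=0$ and
\begin{equation}\label{res}
(-4a\gamma-ikA\lambda-\Delta+AB[\mathcal V])w+\nabla p=F,\qquad\lambda\in\mathbb R.
\end{equation}
We claim that $\|w\|_{X_s}\ls\|F\|_{Z_s}$. By homogeneity it is enough to show $\|w\|_{X_s}\ls1$ when $\|F\|_{Z_s}\le1$. The identity
\begin{equation}\label{div}
\nabla\cdot F=\px F_1+\py(F_2+\kappa F_3)+\partial_\tau F_3-(\py\kappa)F_3
\end{equation}
shows that the Dirichlet solution of $\Delta q=\nabla\cdot F$ has $\|q\|_{H^2}\ls1$. Put $\nu=A^{-1}$, $\alpha=4a|k|^{-2/3}$, $\Pi=\nu(p-q)$ and
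\[
G_1=\nu\big((\py+\kappa\pz)q-F_2-\kappa F_3\big),\qquad G_2=\nu(\pz q-F_3).
\]
The divergence of \eqref{res} gives $\Delta\Pi=-2ik\,w\cdot\nabla\mathcal V=-2ik(\py\mathcal V)W$. Since $\kappa=0$ on the walls, $W=\py W=0$ there. Hence $(W,w_3,\Pi)$ solves \eqref{CWZsys}, with $\|\nabla G_1\|+\|\px G_2\|\ls\nu$.

Proposition \ref{CWZ2} bounds the contribution of the second, third and fourth entries of $\cD_s$ to $\|w\|_{X_s}$. Applying \eqref{div} to $w$ bounds that of the first entry. In particular,
\begin{equation}\label{partial}
A^{\frac13}\big(\|\px^2w\|+\|\px\nabla W\|\big)+\|\px\nabla w\|\ls1.
\end{equation}

For the last entry it remains to show that $H:=\|\px w\|_{H^2}\ls A^{1/2}$. The Leray projection of \eqref{res} is
\[
(-4a\gamma+ikA(\mathcal V-\lambda)+\cS)w+Ag=\mathbb PF,\qquad g=(w\cdot\nabla\mathcal V)e_1-2ik\nabla\psi,
\]
where $\Delta\psi=w\cdot\nabla\mathcal V$ with Neumann conditions. Thus $\|g\|_{H^1}\ls\|\nabla W\|$. Integration by parts and the trace inequality give $|\langle g,\Delta w\rangle|\ls\|g\|_{H^1}\|\nabla w\|^{1/2}\|w\|_{H^2}^{1/2}$. Pairing the equation with $-\Delta w$ and taking real parts, we get
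\[
\|w\|_{H^2}^2\ls\|F\|^2+\gamma\|\nabla w\|^2+A|k|\|w\|\|\nabla w\|+A\|\nabla W\|\|\nabla w\|^{\frac12}\|w\|_{H^2}^{\frac12}.
\]
Multiply by $k^2$ and use \eqref{partial}. Then $H^2\ls A^{2/3}(1+H^{1/2})$, so $H\ls A^{4/9}$. The claim follows.

\textbf{Step II: the evolution.} For $\theta\in[0,1]$, let $\mathcal M_\theta=-\cS-A\mathbb PB[y+\theta\beta(s)]$ act on solenoidal fields of frequency $k$. It is a bounded perturbation of $-\cS$, so it has compact resolvent and generates an analytic semigroup. Step I applies to each of these profiles. Hence no $\mathcal M_\theta$ has an eigenvalue with real part $-4a\gamma$.

The eigenvalues to the right of this line stay in a bounded set, so their total multiplicity does not depend on $\theta$. It is zero for $\theta=0$, by Lemma \ref{L:couette} with $j=4$, which holds on time intervals of any length. Therefore $e^{t\mathcal M_1}$ decays at a rate strictly greater than $4a\gamma$. Extend $F$ by zero and take the Fourier transform in time of $e^{4a\gamma t}w$. Step I extends by density to all $F\in Z_s$ of frequency $k$, and Plancherel's theorem finishes the proof.
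\end{proof}

\begin{Lem}\label{L:moving}
If $\mathcal V=V(t)$, then
\[
\|w\|_{Y_2}+\|w\|_{L^2_3X_t}\ls\|w(0)\|_{H^2}+\|F\|_{L^2_3Z_t}.
\]
\end{Lem}

\begin{proof}
First let $w(0)=0$. Put $t_j=j/\gamma$ and $I_j=[t_j,t_{j+1})\cap[0,T]$. Given $G\in L^2_3Z_t$, let $w^j$ vanish for $t\le t_j$ and solve \eqref{lin} with profile $V(t_j)$ and forcing $G\mathbf 1_{I_j}$. By Lemma \ref{L:frozen} and \eqref{compare}, for $i\ge j$,
\[
\|e^{3a\gamma t}w^j\|_{L^2(I_i;X_t)}\ls(1+i-j)e^{-a(i-j)}\|e^{3a\gamma t}G\|_{L^2(I_j;Z_t)}.
\]
The sum $\sum_jw^j$ solves \eqref{lin} with profile $V(t)$ and forcing $G+\mathcal RG$, where
\[
\mathcal RG=A\sum_jB[V(t)-V(t_j)]w^j.
\]
By \eqref{kappa} and \eqref{streak}, on $I_i$ the $j$-th term of $\mathcal RG$ has $Z_t$ norm at most
\[
C\delta A^{\frac23}(t-t_j)\|w^j\|_{X_t}\le C\delta(1+i-j)\|w^j\|_{X_t}.
\]
Young's inequality for sequences now gives
\[
\Big\|\sum_jw^j\Big\|_{L^2_3X_t}\ls\|G\|_{L^2_3Z_t},\qquad\|\mathcal RG\|_{L^2_3Z_t}\ls\delta\|G\|_{L^2_3Z_t}.
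\]
For small $\delta$ we can take $G=(1+\mathcal R)^{-1}F$. By uniqueness $w=\sum_jw^j$, which proves the bound in $L^2_3X_t$.

For general $w(0)$, let $w^*$ solve \eqref{lin} with profile $y$, zero forcing and initial value $w(0)$. Then $w-w^*$ has zero initial value and forcing $F-AB[\beta]w^*$. By \eqref{compare} and \eqref{streak},
\[
\|w^*\|_{X_t}+A\|B[\beta]w^*\|_{Z_t}\ls(1+\gamma t)^2\|w^*\|_{X_0}\ls e^{a\gamma t}\|w^*\|_{X_0}.
\]
So Lemma \ref{L:couette} with $j=4$ gives the bound for $\|w\|_{L^2_3X_t}$ in general.

Finally, $w$ solves \eqref{lin} with profile $y$ and forcing $F-AB[\beta]w$, and
\[
\|F-AB[\beta]w\|_{Z_0}\ls(1+\gamma t)^2\big(\|F\|_{Z_t}+\|w\|_{X_t}\big).
\]
Lemma \ref{L:couette} with $j=2$ bounds $\|w\|_{Y_2}$.
\end{proof}

\begin{Lem}\label{L:scalar}
If $\rho=\rho_{\neq}$ vanishes on the walls and $(\pt-\Delta+AV\px)\rho=f$, then
\[
\|\rho\|_{\cE_3}\ls\|\rho(0)\|+\|f\|_{L^2_3H^{-1}}.
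\]
\end{Lem}

\begin{proof}
The change of variables $Y=V(t,y,z)$ maps $\Omega$ onto itself. It preserves the $L^2$, $H^1_0$ and $H^{-1}$ norms up to constants. In the variables $(x,Y,z)$ the equation reads
\[
\cL\rho=f+(|\nabla V|^2-1)\partial_Y^2\rho+2(\pz V)\partial_Y\pz\rho+(\Delta V-\pt V)\partial_Y\rho.
\]
The second-order coefficients are $O(\delta)$ in $W^{1,\infty}$, and the last coefficient is $O(\delta)$ in $L^\infty$. So the extra terms have $H^{-1}$ norm $\ls\delta\|\nabla\rho\|$. They are absorbed after applying Proposition \ref{CWZ1}(i).
\end{proof}

\subsection{Energy estimates for $E_1$ and $E_2$}
Both energies are finite by Remark \ref{local}. We apply Lemma \ref{L:moving} to \eqref{eqw}, noting that $\|F\|_{L^2_3Z_t}\ls\|F\|_{L^2_4Z_0}$ by \eqref{compare}. Set $\eta=A^{-1/6}(A^{1/60}+K)$.

We have $\|\rho e_1\|_{L^2_3Z_t}=\|\px\rho\|_{L^2_3L^2}\le E_2$. By \eqref{streak}, \eqref{z3}, Lemma \ref{L:NL} and \eqref{H2},
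\[
\|B[b]w\|_{L^2_3Z_t}\ls\eta E_1,\qquad\|(w\cdot\nabla w)_{\neq}\|_{L^2_4Z_0}\ls A^{-\frac1{24}+\frac1{50}}E_1.
\]
By \eqref{kappa}, $\|\kappa(t)\|_{L^\infty}+A^{-1/2}\ls\sigma^{3/4}\le\sigma^{1/2}$. So Lemma \ref{L:prod} and \eqref{z2} give
\[
\|U^\sharp\cdot\nabla w+w\cdot\nabla U^\sharp\|_{L^2_3Z_t}\ls\varepsilon E_1.
\]
For $U^\flat$ we use \eqref{roll} in the norm $Z_0$, where $\kappa=0$:
\begin{align*}
\|U^\flat\cdot\nabla w+w\cdot\nabla U^\flat\|_{L^2_4Z_0}&\ls\big\|[U^\flat]\big\|_{L^\infty_2}\|w\|_{L^2_2X_0}+\|U^\flat\|_{L^2_2H^2}\|w_2\|_{L^\infty_2L^\infty}\ls\varepsilon E_1.
\end{align*}
We now fix $\varepsilon$ so small that these two terms can be absorbed. For large $A$ we conclude that
\begin{equation}\label{E1}
E_1\ls\|\uin\|_{H^2}+E_2.
\end{equation}

We turn to \eqref{eqrho}. Elliptic regularity gives $\|\nabla c\|_{L^\infty}\ls K$ and $\|\nabla c_{\neq}\|\le\|\rho\|$. Therefore
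\[
\|(n\nabla c)_{\neq}\|\le\|n\nabla c-n_0\nabla c_0\|\ls K\|\rho\|,\qquad\|(n^2)_{\neq}\|\le\|n^2-n_0^2\|\le2K\|\rho\|.
\]
Also $\|nw\|\ls KA^{-1/3}\|w\|_{X_t}$ and $\|U\rho\|\ls\|\rho\|$. By \eqref{B3}, $\|b\rho\|\ls\|b\|_{H^1}\|\rho\|^{1/2}\|\nabla\rho\|^{1/2}$. Lemma \ref{L:scalar} yields
\[
E_2\ls\|\nin\|+\big(\eta+(1+\mu)KA^{-\frac13}\big)E_2+KA^{-\frac13}E_1.
\]
For large $A$, this and \eqref{E1} give $E_1\ls\|\uin\|_{H^2}+\|\nin\|$, and then $E_2\le C\|\nin\|+1$. Proposition \ref{P2} is proved. \qed

\section{Estimates for the density: Proof of Proposition \ref{P3}}\label{S5}

We begin by quantifying the loss of mass through the walls.

\begin{Lem}\label{L:mass}
Let $n\ge0$ vanish on the walls and satisfy $\pt n+\nabla\cdot(nq)\le\Delta n$ on $[t_0,t_0+\tau]\times\Omega$, where the vector field $q$ has $|q_2|\le Q$. Then
\[
\|n(t_0+\tau)\|_{L^1}\le\big(1-e^{-9/\tau-3Q}\big)\|n(t_0)\|_{L^1}.
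\]
\end{Lem}

\begin{proof}
Put $s=t_0+\tau-t$, $\ell=3+Q\tau$ and $\varphi=1-e^{-\ell(y+2)/s}\in[0,1]$. Then
\[
\pt\varphi+\py^2\varphi+Q|\py\varphi|=\ell s^{-2}(y+2-\ell+Qs)(1-\varphi)\le0.
\]
The outward normal derivative of $n$ is nonpositive, so $\int n\varphi$ is nonincreasing. Finally, $\varphi\le1-e^{-3\ell/\tau}$ at $t=t_0$, and $\varphi\to1$ as $t\to t_0+\tau$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P3}]
\textbf{Estimate of (i).} For $t\ge1$ and large $A$, we have $\|w_2\|_{L^\infty}\ls A^{1/50}e^{-2a\gamma}\le1$. Hence $|u_2+\py c|\ls K$ for $t\ge1$. Lemma \ref{L:mass} with $\tau=1$ shows that $\|n\|_{L^1}$ decays exponentially, at a rate depending only on $K$. Now use $\|n\|^2\le K\|n\|_{L^1}$.

\textbf{Estimate of (ii).} The difference $d=n_0-\bar n$ has zero initial and boundary values. It solves $(\pt-\Delta)d=-\nabla\cdot f-\mu g$, with
\[
f=n_0U-\bar n\bar U+(\rho w)_0+(n\nabla c)_0-\bar n\nabla\bar c,\qquad g=(n^2)_0-\bar n^2.
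\]
Since $n,\bar n\le K$, we have $\|f\|+\|g\|\ls K(\|d\|+\|\rho\|+\|w\|+\|U-\bar U\|)$. Thus
\[
\tfrac d{dt}\|d\|^2\le C_K\big(\|d\|^2+\|\rho\|^2+\|w\|^2+\|U-\bar U\|^2\big).
\]
By Proposition \ref{P2}, $\|(\rho,w)\|_{L^2L^2}\ls A^{-1/3}(A^{1/60}+K)$. The claim follows from \eqref{z1} and Gr\"onwall's inequality.

\textbf{Estimate of (iii).} We use the Moser-Alikakos iteration \cite{Al}, as in \cite{CWWWY}. Let $q=2^j\ge4$ and $f=(e^{\lambda t}n)^{q/2}$. The drift drops out of the $L^q$ estimate. Since $c\ge0$ and $\mu\ge0$,
\[
\tfrac d{dt}\|f\|^2+2\|\nabla f\|^2\le q\|f\|^2+q\int nf^2\le q\|f\|^2+CqL\|f\|^{\frac12}\|\nabla f\|^{\frac32}.
\]
Young's inequality and Nash's inequality $\|f\|\ls\|f\|_{L^1}^{2/5}\|\nabla f\|^{3/5}$ give
\[
\tfrac d{dt}\|f\|^2+\|f\|^2\le C(qL)^{10}\|f\|_{L^1}^2.
\]
So $m_q=\max\{|\Omega|L,\sup_{[0,T]}\|e^{\lambda t}n\|_{L^q}\}$ satisfies $m_q\le(C(qL)^{10})^{1/q}m_{q/2}$, and $m_2=|\Omega|L$. The product of these factors over $q=2^j$ converges, which proves (iii).
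\end{proof}

\section{The limit system: Proofs of Proposition \ref{P4} and Theorem \ref{Thm:sharp}}\label{S6}

In this section all integrals and norms are over $D$. We write $m=\int\bar n(0)=\frac M{2\pi}$. The mass $\int\bar n(t)$ is nonincreasing.

\subsection{The case of $\mu>0$}
Here we follow \cite{TW,CWWWY}. Integrating the equation gives $\mu\int_0^t\|\bar n\|^2\le m$. Moreover,
\[
\tfrac d{dt}\|\bar n\|^2+2\|\nabla\bar n\|^2\le\|\bar n\|_{L^3}^3\le C\|\bar n\|^2\|\nabla\bar n\|\le\|\nabla\bar n\|^2+C\|\bar n\|^4.
\]
Hence $\|\bar n(t)\|^2\le e^{Cm/\mu}\|\bar n(0)\|^2$. Regard $\bar n$ as an $x$-independent function on $\Omega$. Proposition \ref{P3}(iii) then bounds it in terms of $L$ and $\mu$.

\subsection{The case of $\mu=0$}
The next bound was proved in $\mathbb R^2$ in \cite{WWZ}, building on \cite{DN}. We give a direct proof on $D$.

\begin{Lem}\label{L:sub}
If $\bar n(0)\le L$ and $m<8\pi$, then $\bar n\le K_*:=\frac{8\pi L}{8\pi-m}$ for all time.
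\end{Lem}

\begin{proof}
\textbf{Step I: the isoperimetric inequality.} Let $E$ be a smooth open set whose closure does not meet the walls. We claim that $|\partial E|^2\ge4\pi|E|$.

A generic segment joining the two walls crosses $\partial E$ an even number of times. So $\partial E$ has an even number of non-contractible components. If there are at least two, then $|\partial E|^2\ge16\pi^2=4\pi|D|$. Otherwise each component bounds a topological disc that lifts isometrically to the plane. These discs cover $E$, and the planar inequality proves the claim.

\textbf{Step II: a barrier.} We may assume $m>0$. For $h\ge0$, define
\[
\Phi(t,h)=\int(\bar n(t)-h)_+,\qquad\Psi(h)=8\pi(1-r)_+^2,\qquad r=\sqrt{h/K_*}.
\]
A computation gives
\begin{equation}\label{ODE}
-\frac{4\pi\Psi'}{\Psi''}=h(\Psi-h\Psi')=8\pi h(1-r),\qquad0<h<K_*.
\end{equation}
Since $\frac1{8\pi}+\frac L{mK_*}=\frac1m$, the Cauchy-Schwarz inequality gives $8\pi(1-r)^2+\frac{mK_*}Lr^2\ge m$. As $K_*\geq L$, it follows that $\Phi(0,h)\le m(1-h/L)_+\le\Psi(h)$.

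We will show that $\Phi(t,h)<\Psi(h)+\epsilon e^{K_*t}$ for every $\epsilon>0$. Then $\Phi(t,K_*)=0$, which is the assertion of the lemma.

\textbf{Step III: no first contact.} Suppose that equality first occurs at $(t_0,h_0)$. Then $t_0>0$, and $h_0>0$ because the mass is less than $8\pi$. At time $t_0$, let
\[
E_h=\{\bar n>h\},\qquad s(h)=|E_h|,\qquad J(h)=-\int_{E_h}\Delta\bar n.
\]
The convex function $\Phi(t_0,\cdot)$ is touched from above at $h_0$ by a $C^1$ function, so it is differentiable there. Thus $|\{\bar n=h_0\}|=0$ and $s_0:=s(h_0)=-\Psi'(h_0)$. In particular, integrals over $E_h$ are continuous in $h$ at $h_0$. Since $\Phi(t_0,h_0)>0$, we have $s_0>0$, and hence $h_0<K_*$.

By Sard's theorem, almost every $h>0$ is a regular value. For such $h$, Step I gives
\[
-s'(h)J(h)=\int_{\partial E_h}\frac1{|\nabla\bar n|}\int_{\partial E_h}|\nabla\bar n|\ge|\partial E_h|^2\ge4\pi s(h).
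\]
Take any $J_1>J(h_0)\ge0$. Then $-s'\ge4\pi s_0/J_1$ almost everywhere near $h_0$. Since $s$ is monotone, integrating twice gives, for $h$ slightly larger than $h_0$,
\[
\Phi(t_0,h)\ge\Phi(t_0,h_0)-s_0(h-h_0)+\frac{2\pi s_0}{J_1}(h-h_0)^2.
\]
Comparison with the barrier yields $\Psi''(h_0)\ge4\pi s_0/J_1$. Letting $J_1\to J(h_0)$ and using \eqref{ODE}, we obtain
\begin{equation}\label{flux}
J(h_0)\ge h_0\big(\Psi(h_0)+h_0s_0\big).
\end{equation}

For a regular value $h$, the divergence theorem and $\nabla\cdot\bar U=0$ give
\[
\int_{E_h}\pt\bar n=-J(h)+h\int_{E_h}(\bar n-\bar c)\le-J(h)+h\big(\Phi(t_0,h)+hs(h)\big).
\]
Let $h\to h_0$ and use \eqref{flux}. Then $\int_{E_{h_0}}\pt\bar n\le h_0\epsilon e^{K_*t_0}$.

On the other hand, for $t\le t_0$ we have $\int_{E_{h_0}}(\bar n(t)-h_0)\le\Psi(h_0)+\epsilon e^{K_*t}$, with equality at $t_0$. So $\int_{E_{h_0}}\pt\bar n\ge K_*\epsilon e^{K_*t_0}$. This contradicts $h_0<K_*$.
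\end{proof}

Now let $M\le16\pi^2$, that is, $m\le8\pi$. Up to time $\tau=\frac1{2L}$ we have $\bar n\le2L$, and so $|\bar U_2+\py\bar c|\ls L$ by \eqref{Ubar}. Lemma \ref{L:mass} gives
\[
\int\bar n(\tau)\le8\pi(1-e^{-CL}).
\]
Applying Lemma \ref{L:sub} from time $\tau$, we get $\bar n\le2Le^{CL}$ for all time. This completes the proof of Proposition \ref{P4}. \qed

\subsection{Blow-up above the threshold}
As in \cite{BH,CWWW}, we use $x$-independent data. We combine them with a localized virial argument in the spirit of Nagai \cite{Na}, adjusted for the mass lost through the walls.

\begin{proof}[Proof of Theorem \ref{Thm:sharp}]
Let $\nin$ be independent of $x$ and let $\uin=0$. For every $A$, the solution is $n=\bar n$, $u=(u_1(t,y,z),0,0)$, where $\bar U=0$ and $(\pt-\Delta)u_1=\bar n$. So it suffices to make $\bar n$ blow up, given $m>8\pi$.

Write $X=(y,z)\in[-1,1]\times[-\pi,\pi)$. Choose a smooth function $0\le\phi\le1$ with $\phi=|X|^2$ for $|X|\le\frac14$, $\phi\ge\frac1{16}$ elsewhere, and $\phi=1$ for $|X|\ge\frac12$. Let $G$ be the Dirichlet Green function of $1-\Delta$ on $D$. It is symmetric, and uniformly for $|X|\le\frac12$ and $X'\in D$,
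\[
\nabla_XG(X,X')=-\frac{X-X'}{2\pi|X-X'|^2}+O(1).
\]
Hence the kernel $\mathcal K(X,X')=\nabla\phi(X)\cdot\nabla_XG+\nabla\phi(X')\cdot\nabla_{X'}G$ is bounded. It equals $-\frac1\pi+O(|X|+|X'|)$ when $|X|,|X'|\le\frac14$. Therefore, everywhere,
\[
\mathcal K(X,X')\le-\tfrac1\pi+C\phi(X)^{\frac12}+C\phi(X')^{\frac12},\qquad\Delta\phi\le4+C\phi^{\frac12}.
\]

Let $I(t)=m-\int\bar n(1-\phi)\le m$. It is the sum of the nonnegative quantities $m-\int\bar n$ and $\int\bar n\phi$. Since $1-\phi$ vanishes near the walls,
\[
I'=\int\bar n\Delta\phi+\frac12\iint\mathcal K(X,X')\bar n(X)\bar n(X')\le4m-\frac{m^2}{2\pi}+C_mI^{\frac12}.
\]
Here $\vartheta:=\frac{m^2}{2\pi}-4m>0$. Take $\bar n(0)$ smooth, of mass $m$, and supported so close to the origin that $C_mI(0)^{1/2}<\vartheta/2$. Then $I'\le-\vartheta/2$ throughout the lifespan. Since $I\ge0$, the lifespan is finite, and $\bar n$ is unbounded on it.
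\end{proof}

\appendix
\section{}

\subsection{Anisotropic inequalities}

\begin{Lem}
If $f=f_{\neq}$ vanishes on the walls and $g=g_{\neq}$, then
\begin{gather}
\|f\|_{L^\infty}\ls\|\px\Lambda f\|^{\frac12}\|\px\Lambda\nabla f\|^{\frac12},\qquad\|fg\|\ls\|\px f\|^{\frac12}\|\px\nabla f\|^{\frac12}\|\Lambda g\|,\label{A1}\\
\|f\|_{L^\infty}+\|\nabla_hf\|_{L^\infty_yL^{8/3}_{x,z}}\ls\|\Lambda^{\frac34}\nabla f\|,\qquad\|g\|_{L^2_yL^8_{x,z}}\ls\|\Lambda^{\frac34}g\|.\label{A2}
\end{gather}
Let $V$ be as in Section \ref{S4} and $\cT f=(f,\partial_\tau f)$. For any $f$ on $\Omega$ and any $g=g(y,z)$,
\begin{align}
\|gf\|&\ls\|g\|_{H^1}\|\cT f\|,\label{B1}\\
\|gf\|&\ls\|g\|\,\|\cT f\|^{\frac12}\|\cT f\|_{H^1}^{\frac12},\label{B2}\\
\|gf\|&\ls(\|g\|+\|\pz g\|)\|f\|^{\frac12}\|f\|_{H^1}^{\frac12}.\label{B3}
\end{align}
\end{Lem}

\begin{proof}
We use $H^1(\T)\subset L^\infty$ in $x$ and $z$. In $y$ we use $\|f\|_{L^\infty(\I)}^2\ls\|f\|_{L^2(\I)}\|f\|_{H^1(\I)}$, which holds for Hilbert-valued $f$. These give \eqref{A1}, because $\|fg\|\le\|f\|_{L^\infty_{x,y}L^2_z}\|g\|_{L^2_{x,y}L^\infty_z}$.

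For \eqref{A2}, note that $\sup_y\|\Lambda^{5/4}f\|_{L^2_{x,z}}^2\le2\|\Lambda^{7/4}f\|\|\Lambda^{3/4}\py f\|$. Then use the embeddings $H^{5/4}\subset L^\infty$, $H^{1/4}\subset L^{8/3}$ and $H^{3/4}\subset L^8$ on $\T^2$.

In the coordinates $(x,Y,z)$ with $Y=V(y,z)$, the operator $\partial_\tau$ becomes $\pz$. Inequality \eqref{B1} follows by placing $g$ in $L^\infty_YL^2_z$ and $f$ in $L^2_{x,Y}L^\infty_z$. Inequality \eqref{B2} follows by placing $f$ in $L^2_xL^\infty_{Y,z}$. For \eqref{B3}, place $g$ in $L^2_yL^\infty_z$ and $f$ in $L^\infty_yL^2_{x,z}$.
\end{proof}

\subsection{Time-space and resolvent estimates}\label{app:ts}
The following results are due to Chen-Wei-Zhang \cite{CWZ}, and we use the numbering of the arXiv version. They hold for all sufficiently large $A$, with small absolute constants $a\in(0,\frac18]$ and $\delta_*>0$. The first is also restated in the appendix of \cite{CWWWY}. We have summed it over the $(x,z)$-frequencies and undone the rescaling of time. The second is also restated in \cite[Section 3]{LLW}. We omit from its left side one nonnegative term that we do not need.

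\begin{Prop}[Section 10 in \cite{CWZ}]\label{CWZ1}
Let $0\le j\le4$, and let all functions have zero $x$-average.

{\rm(i)} If $\cL f=\nabla\cdot g+Ah$ and $f=h=0$ on the walls, then
\[
\|f\|_{\cE_j}\ls\|f(0)\|+\|g\|_{L^2_jL^2}+A^{\frac12}\big\||\px|^{-\frac12}\Lambda^{-\frac12}\nabla h\big\|_{L^2_jL^2}.
\]

{\rm(ii)} If $\cL\Delta\varphi=\nabla\cdot g$ and $\varphi=\py\varphi=0$ on the walls for $t\ge0$, then
\begin{multline*}
A^{\frac12}\big\||\px|^{\frac12}\Lambda^{\frac12}\nabla\varphi\big\|_{L^2_jL^2}+\|\Lambda\nabla\varphi\|_{L^\infty_jL^2}+\|\Lambda\Delta\varphi\|_{L^2_jL^2}\\
+A^{-\frac14}\big(\|\Delta\varphi\|_{L^\infty_jL^2}+\|\py\Delta\varphi\|_{L^2_jL^2}\big)\ls\|\Lambda^{-1}\py\Delta\varphi(0)\|+\|\Delta\varphi(0)\|+\|g\|_{L^2_jL^2}.
\end{multline*}
\end{Prop}

When $\varphi=w_2$ and $\nabla\cdot w=0$, the initial terms in (ii) are bounded by $C\|w(0)\|_{H^2}$, since $\py w_2=-\nabla_h\cdot w_h$.

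\begin{Prop}[Proposition 9.1 in \cite{CWZ}]\label{CWZ2}
Let $\nu=A^{-1}$, $k\in\mathbb Z\setminus\{0\}$, $\lambda\in\mathbb R$ and $0\le\alpha\le4a$. Let $V=V(y,z)$ satisfy $\|V-y\|_{H^4}<\delta_*$ and $(V-y)|_{y=\pm1}=0$, and set $\kappa=\pz V/\py V$. Suppose that $W\in H^4$, $f\in H^2$ and $\Pi$ have $x$-frequency $k$ and solve
\begin{equation}\label{CWZsys}
\left\{\begin{array}{l}
\mathcal HW+(\py+\kappa\pz)\Pi+G_1+\nu(\Delta\kappa)f+2\nu\nabla\kappa\cdot\nabla f=0,\\
\mathcal Hf+\pz\Pi+G_2=0,\\
\Delta\Pi=-2ik(\py V)W,\qquad(W,\py W,f)|_{y=\pm1}=0,
\end{array}\right.
\end{equation}
where $\mathcal H=-\nu\Delta+ik(V-\lambda)-\alpha(\nu k^2)^{1/3}$. Then
\begin{multline*}
\nu^{\frac13}\big(\|\px^2f\|^2+\|\px\partial_\tau f\|^2+\|\px\nabla W\|^2\big)+\nu\big(\|\nabla\px^2f\|^2+\|\nabla\px\partial_\tau f\|^2+\|\px\Delta W\|^2\big)\\
\ls\nu^{-1}\big(\|\nabla G_1\|^2+\|\px G_2\|^2\big).
\end{multline*}
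\end{Prop}

\end{document}
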